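\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}

\title{A short proof of the Hankel determinant solutions to Somos-4 and related discrete integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Hu and Xin solved the Somos-4 recurrence by Hankel determinants whose entries obey a convolution recursion. We give a short, self-contained proof of their theorem. The convolution yields a two-term lowering relation for the associated orthogonal polynomials, and two scalar products turn this relation into Somos-4. No continued fraction, auxiliary nonlinear system or conserved quantity is needed for this theorem. Their formulae for Somos-5 and for the extended $A_1$ $Q$-system are also proved in full.
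\end{abstract}

\section{Introduction}

A rational recurrence has the Laurent property if all its iterates are Laurent polynomials in the initial data. Fomin and Zelevinsky \cite{FZ} established this property for many recurrences, several of which are discrete integrable systems. For three such systems, Chang, Hu and Xin \cite{CHX} explained it by writing the solution as a Hankel determinant with Laurent polynomial entries. Our aim is to prove their formulae by a simpler method.

Two of the systems are Somos-4 and Somos-5,
\begin{align}
S_nS_{n-4}&=\alpha S_{n-1}S_{n-3}+\beta S_{n-2}^2,\label{s4}\\
S_nS_{n-5}&=\ta S_{n-1}S_{n-4}+\tb S_{n-2}S_{n-3}.\label{s5}
\end{align}
We work over a field. As in \cite{CHX}, the parameters and all terms $S_n$ are nonzero, and $\sqrt\alpha$ is a fixed square root of $\alpha$. The main theorem of \cite{CHX} is the following.

\begin{theorem}\label{thm4}
Let $S_n$ solve \eqref{s4} with $S_{-1}=S_0=1$, $S_1=x$, $S_2=y$. Define
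\begin{equation}\label{conv}
p_m=a\,p_{m-1}+b\,p_{m-2}+\sum_{r=0}^{m-2}p_rp_{m-2-r}\qquad(m\ge2),
\end{equation}
where
\begin{equation}\label{data}
p_0=x,\quad p_1=-\sqrt\alpha,\quad
a=\frac{\beta x^2-y^2+\alpha x^3-\alpha y}{\sqrt\alpha\,xy},\quad
b=\frac{\beta+\alpha x-xy}{y}.
\end{equation}
Then $S_n=\det(p_{i+j})_{0\le i,j\le n-1}$ for all $n\ge0$.
\end{theorem}

Their formula for Somos-5 treats the two parities separately.

\begin{theorem}\label{thm5}
Let $S_n$ solve \eqref{s5} with $S_{-2}=S_{-1}=1$, $S_0=x$, $S_1=y$, $S_2=z$. Then, for $n\ge0$,
\[
S_{2n}=x^{n+1}\det(p_{i+j})_{0\le i,j\le n-1},\qquad
S_{2n+1}=y^{n+1}\det(q_{i+j})_{0\le i,j\le n-1}.
\]
Here $(p_m)$ obeys \eqref{conv} with $p_0=z/x^2$, $p_1=-\tb$ and
\[
a=\frac{z^2-y^2z+\ta x^2z-\ta x^2y^2-\tb x^3y}{xyz},\qquad
b=\frac{\ta^2x^4y+\ta\tb x^5+\tb x^3z-yz^2}{x^2yz},
\]
while $(q_m)$ obeys \eqref{conv} with $q_0=(\ta z+\tb xy)/y^2$, $q_1=-\tb$ and
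\[
a=\frac{\ta x^2z+\tb x^3y-z^2+\ta x^2y^2-y^2z}{xyz},\qquad
b=\frac{\ta y^4+\tb xy^3-\ta z^2-\tb xyz}{y^2z}.
\]
\end{theorem}

Their remaining formula concerns the extended $A_1$ $Q$-system
\begin{equation}\label{qs}
S_nS_{n-2}=S_{n-1}^2+\beta .
\end{equation}

\begin{theorem}\label{thmQ}
Let $S_n$ solve \eqref{qs} with $S_0=1$, $S_1=x$. Define $p_0=x$, $p_1=1$ and
\[
p_m=\frac{\beta+1-x^2}{x}\,p_{m-1}+\sum_{r=0}^{m-1}p_rp_{m-1-r}\qquad(m\ge2).
\]
Then $S_n=\det(p_{i+j})_{0\le i,j\le n-1}$ for all $n\ge0$.
\end{theorem}

The Laurent property follows as in \cite{CHX}, on taking the data to be indeterminates. It is visible in Theorems \ref{thm5} and \ref{thmQ}. Theorem \ref{thm4} gives $S_n\in\mathbb Z[\alpha^{\pm1/2},\beta,x^{\pm1},y^{\pm1}]$. By \eqref{s4} and induction, $S_n$ is also a unit of $\mathbb Q(\beta,x,y)[[\alpha]]$, so only nonnegative integer powers of $\alpha$ occur. General initial values are reached by the symmetry $S_n\mapsto\lambda\mu^nS_n$ of \eqref{s4} and \eqref{s5}, and by the symmetry $(S_n,\beta)\mapsto(\lambda S_n,\lambda^2\beta)$ of \eqref{qs}.

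The earlier proofs of Theorem \ref{thm4} known to us expand a generating function as a continued fraction and then integrate the nonlinear system satisfied by its coefficients. The proof in \cite{CHX} uses the quadratic transformation of Sulanke and Xin \cite{SX}, Xin's solution of the resulting system \cite{Xin}, and one further invariant. Wang and Zhang \cite{WZ} follow this route for a five-parameter family. Liu, Wang and Zhang \cite{LWZ} recently carried it out in detail, through three conserved quantities, and removed the nonvanishing hypotheses. Hone \cite{Hone21} starts from van der Poorten's continued fraction on a quartic curve \cite{vdP}, obtains an integrable planar map, and passes to Hankel determinants through J-fractions and orthogonal polynomials. Special families have also been treated by identities among auxiliary determinants, by Chang and Hu \cite{CH} and by Yura \cite{Yura}.

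In our proof of Theorem \ref{thm4} there is no system to integrate. We compute the action of one linear operator on an orthogonal polynomial in two ways (Section 2). Comparing the results gives Somos-4 itself, with
\[
\alpha=p_1^2,\qquad \beta=p_2^2-p_1p_3
\]
(Section 3.1). Theorems \ref{thm5} and \ref{thmQ} are proved in Sections 3.2 and 3.3. The references serve only for attribution, and no proof depends on them.

\section{Preliminaries}

\subsection{Orthogonal polynomials and Hankel determinants}

We recall some classical linear algebra. Given a sequence $(p_m)_{m\ge0}$, let $L$ be the linear functional on polynomials in $t$ with $L(t^m)=p_m$. Put $H_n=\det(p_{i+j})_{0\le i,j\le n-1}$ and $H_{-1}=H_0=1$.

Throughout this section, fix $n\ge1$ and assume that $H_1,\dots,H_{n+1}$ are nonzero. For $0\le k\le n+1$ there is a unique monic polynomial $\pi_k$ of degree $k$ with $L(t^j\pi_k)=0$ for $0\le j<k$, because these conditions form a linear system with determinant $H_k$. With $h_k=L(\pi_k^2)$, we have
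\begin{equation}\label{rule}
L(f\pi_k)=h_k\cdot(\text{coefficient of $t^k$ in $f$})\qquad\text{whenever }\deg f\le k.
\end{equation}
The unitriangular change of basis from $t^i$ to $\pi_i$ diagonalizes the matrix $(L(t^it^j))$. Hence $H_{k+1}=h_0\cdots h_k$, that is,
\begin{equation}\label{norm}
h_k=H_{k+1}/H_k .
\end{equation}
We set $h_{-1}=1$, so that \eqref{norm} also holds for $k=-1$.

\subsection{A lowering operator}

Define a linear operator $D$ and a polynomial $\ell$ by
\[
Dt^i=\sum_{r=1}^{i}p_rt^{i-r},\qquad \ell=p_1t-p_2 .
\]
The first lemma is where the convolution enters.

\begin{lemma}\label{lemA}
If $(p_m)$ satisfies \eqref{conv} for some $a$ and $b$, then
\[
D\pi_{k+1}=p_1\pi_k+\frac{h_{k+1}}{h_{k-1}}\,\pi_{k-1}\qquad(1\le k\le n).
\]
\end{lemma}

\begin{proof}
Take $m=i+j+2$ in \eqref{conv}, with $i,j\ge0$, and split the sum into the ranges $r=0$, $1\le r\le i$ and $r>i$. Writing $s=i+j-r$ in the last range, we get
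\[
\sum_{r=1}^{i}p_rp_{i+j-r}
=p_{i+j+2}-ap_{i+j+1}-(b+p_0)p_{i+j}-\sum_{s=0}^{j-1}p_sp_{i+j-s}.
\]
This says that $L(t^j\,Dt^i)=L(t^i\,D^*t^j)$, where $D^*$ is the linear operator given by
\[
D^*t^j=t^{j+2}-at^{j+1}-(b+p_0)t^j-\sum_{s=0}^{j-1}p_st^{j-s}.
\]
By linearity, $L(g\,Df)=L(f\,D^*g)$ for all polynomials $f$ and $g$.

By the definition of $D$ we may write $D\pi_{k+1}=p_1\pi_k+\sum_{j<k}c_j\pi_j$. Then
\[
c_jh_j=L(\pi_j\,D\pi_{k+1})=L(\pi_{k+1}\,D^*\pi_j).
\]
Since $D^*\pi_j$ is monic of degree $j+2$, rule \eqref{rule} shows that this is $0$ for $j<k-1$ and $h_{k+1}$ for $j=k-1$.
\end{proof}

The second lemma does not use \eqref{conv}. In it, and in Section 3.1, dots stand for a polynomial of degree less than $k-1$, which is zero when $k=1$.

\begin{lemma}\label{lemB}
For $1\le k\le n$,
\[
\ell\,D\pi_{k+1}=p_1^2\,\pi_{k+1}-(p_2^2-p_1p_3)\,t^{k-1}+\cdots .
\]
\end{lemma}

\begin{proof}
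Multiplying out gives, for every $i\ge0$,
\[
\ell\,Dt^i=p_1^2t^i+\sum_{r=1}^{i}(p_1p_{r+1}-p_2p_r)\,t^{i-r}-p_1L(t\cdot t^i).
\]
The coefficient in the sum is $0$ for $r=1$ and $-(p_2^2-p_1p_3)$ for $r=2$. Now pass by linearity from the monomials $t^i$ to the monic polynomial $\pi_{k+1}$. The last term becomes $-p_1L(t\pi_{k+1})$, which vanishes because $k+1\ge2$.
\end{proof}

\noindent\textbf{Remark}: Lemma \ref{lemA} combines two known ideas. Cutting a convolution at the row index underlies the row and column operations in \cite[Section 3.3]{CHX} and in \cite{Yura}, which follows \cite{CH}. Bounding an orthogonal expansion by means of an adjoint operator is the standard way to obtain structure relations for semiclassical weights, where $d/dt$ plays the role of $D$; see \cite{VA}. Functionals with a quadratic moment generating function, such as $L$, were studied in general by Maroni \cite{Mar}.

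\section{Determinant solutions}

\subsection{On the Somos-4 recurrence}

\begin{proposition}\label{prop}
Let $(p_m)$ satisfy \eqref{conv} for some $a$ and $b$, with $p_1\ne0$. If $n\ge1$ and $H_1,\dots,H_{n+1}$ are nonzero, then
\begin{equation}\label{main}
H_{n+2}H_{n-2}=p_1^2\,H_{n+1}H_{n-1}+(p_2^2-p_1p_3)\,H_n^2 .
\end{equation}
\end{proposition}

\begin{proof}
The two lemmas give, for $1\le k\le n$,
\begin{equation}\label{key}
p_1\,\ell\pi_k+\frac{h_{k+1}}{h_{k-1}}\,\ell\pi_{k-1}
=p_1^2\,\pi_{k+1}-(p_2^2-p_1p_3)\,t^{k-1}+\cdots .
\end{equation}
By \eqref{rule}, $L(\ell\pi_{k-1}\pi_k)=p_1h_k$. Multiply \eqref{key} by $\pi_k$ and apply $L$. The right side gives $0$, so
\begin{equation}\label{diag}
L(\ell\pi_k^2)=-\frac{h_{k+1}h_k}{h_{k-1}} .
\end{equation}
This also holds for $k=0$, since $L(\ell)=p_1^2-p_0p_2=-H_2=-h_1h_0$.

Next take $k=n$ in \eqref{key}, multiply by $\pi_{n-1}$ and apply $L$. Using \eqref{rule}, and \eqref{diag} with $k=n-1$, we obtain
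\[
p_1^2h_n-\frac{h_{n+1}h_n}{h_{n-2}}=-(p_2^2-p_1p_3)\,h_{n-1}.
\]
By \eqref{norm}, multiplication by $H_nH_{n-1}$ turns this into \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $c=b+p_0$. By \eqref{data} and \eqref{conv},
\[
c=\frac{\beta+\alpha x}{y},\qquad ap_1=\frac{y+\alpha}{x}-cx,\qquad
p_2=ap_1+cp_0,\qquad p_3=ap_2+(c+p_0)p_1 .
\]
Thus $p_2=(y+\alpha)/x$ and $H_2=p_0p_2-p_1^2=y$. Moreover $p_1^2=\alpha$ and
\[
p_2^2-p_1p_3=p_2(ap_1+cp_0)-p_1\bigl(ap_2+(c+p_0)p_1\bigr)=cH_2-p_0p_1^2=\beta .
\]
So $H_k=S_k$ for $-1\le k\le2$. Suppose that $H_k=S_k$ for $k\le n+1$, where $n\ge1$. These values are nonzero, so \eqref{main} holds, and comparison with \eqref{s4} gives $H_{n+2}=S_{n+2}$.
\end{proof}

\noindent\textbf{Remark}: Identity \eqref{main} holds over any commutative ring, with no nonvanishing hypothesis. Indeed, both sides lie in $\mathbb Z[a,b,p_0,p_1]$. No $H_n$ is the zero polynomial, by Theorem \ref{thm4} with $x=y=\alpha=\beta=1$, where all $S_n$ are positive. Hence Proposition \ref{prop} applies with $a,b,p_0,p_1$ indeterminate, and we may then specialize. The same device is used in \cite{LWZ}.

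\subsection{On the Somos-5 recurrence}

As in \cite{CHX}, we use the known fact that the terms of each parity form a Somos-4 sequence. This fact and the invariant $J$ below are in Hone \cite{Hone07}. We include a derivation that also produces the coefficients in Theorem \ref{thm5}.

\begin{proof}[Proof of Theorem \ref{thm5}]
Put
\[
w_n=\frac{S_{n+2}S_{n-1}}{S_{n+1}S_n}\quad(n\ge-1),\qquad
U_n=w_{n-1}w_n=\frac{S_{n+2}S_{n-2}}{S_n^2}\quad(n\ge0).
\]
Then \eqref{s5} reads
\begin{equation}\label{w}
w_{n-1}w_nw_{n+1}=\ta w_n+\tb\qquad(n\ge0).
\end{equation}
The quantity $J=w_{n-1}+w_n+\ta/w_{n-1}+\ta/w_n+\tb/U_n$ is independent of $n\ge0$, since by \eqref{w} its values at $n$ and $n+1$ both equal $w_{n-1}+w_n+w_{n+1}+\ta/w_n$. For $n\ge0$ set
\[
X_n=\ta^2+\tb\Bigl(w_n+\frac{\ta}{w_{n-1}}\Bigr),\qquad
Y_n=\ta^2+\tb\Bigl(w_{n-1}+\frac{\ta}{w_n}\Bigr).
\]
Their product is
\begin{equation}\label{XY}
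X_nY_n=\ta^4+\ta^2\tb\Bigl(J-\frac{\tb}{U_n}\Bigr)+\tb^2\Bigl(U_n+2\ta+\frac{\ta^2}{U_n}\Bigr)=\alpha U_n+\beta,
\end{equation}
where $\alpha=\tb^2$ and $\beta=\ta^4+\ta^2\tb J+2\ta\tb^2$. Using \eqref{w} twice in each case, we find
\[
U_nU_{n+2}=w_{n-1}(\ta w_{n+1}+\tb)=Y_n\quad(n\ge0),\qquad
U_{n-2}U_n=(\ta w_{n-2}+\tb)w_n=X_n\quad(n\ge2).
\]
For $n\ge2$, therefore, \eqref{XY} says that $S_{n+4}S_{n-4}=\alpha S_{n+2}S_{n-2}+\beta S_n^2$.

It follows that, for $e\in\{0,1\}$, the sequence $(S_{2n+e}/S_e^{n+1})_{n\ge-1}$ solves \eqref{s4}. It begins with $1,\,1,\,U_e,\,U_eY_e$. Apply Theorem \ref{thm4} to it with $\sqrt\alpha=\tb$, and abbreviate $v=w_{e-1}$, $w=w_e$, $u=(\ta v+\tb)/(vw)$. By \eqref{XY}, the data \eqref{data} become $p_0=vw$, $p_1=-\tb$ and
\[
a=\frac{X_e-Y_e}{\tb}-\frac{\tb}{U_e}=w-v+\frac{\ta}{v}-u,\qquad
b=\frac{X_e}{U_e}-U_e=\frac{\ta u+\tb}{v}-vw .
\]
For $e=0$ and $e=1$ respectively, the triple $(u,v,w)$ is
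\[
\Bigl(\frac{x(\ta y+\tb x)}{z},\ \frac yx,\ \frac z{xy}\Bigr)
\qquad\text{and}\qquad
\Bigl(\frac yx,\ \frac z{xy},\ \frac{x(\ta z+\tb xy)}{yz}\Bigr).
\]
Substitution gives the coefficients in Theorem \ref{thm5} term by term, in the order written there.
\end{proof}

\subsection{On the $Q$-system}

Here a change of variables in the two-variable generating function makes the Hankel matrix tridiagonal. This way of transforming Hankel determinants follows Gessel and Xin \cite{GX}. The resulting linear recurrence for $S_n$ is known \cite{HoneSC,CHX}.

\begin{proof}[Proof of Theorem \ref{thmQ}]
Let $\kappa=(x^2+1+\beta)/x$ and $R(t)=\sum_{m\ge1}p_mt^m$. The recursion says that $R=t(1+\kappa R+R^2)$. Write $\rho=R(s)$ and $\sigma=R(t)$, so that $1/s=\rho+\kappa+1/\rho$ and $1/t=\sigma+\kappa+1/\sigma$. Then
\[
\sum_{i,j\ge0}p_{i+j}s^it^j
=x+\frac{s\rho-t\sigma}{s-t}
=x+\frac{\rho/t-\sigma/s}{1/t-1/s}
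=x+\frac{\rho+\sigma+\kappa\rho\sigma}{1-\rho\sigma}
=\sum_{k,l\ge0}M_{kl}\rho^k\sigma^l,
\]
where the third equality cancels a factor $(\rho-\sigma)/(\rho\sigma)$. The matrix $M$ is tridiagonal, with diagonal $x,\kappa,\kappa,\dots$ and with ones on the two adjacent diagonals.

Thus $(p_{i+j})=CMC^{T}$, where $C_{ik}$ is the coefficient of $t^i$ in $R(t)^k$. Since $p_1=1$, the matrix $C$ is lower unitriangular, so $H_n$ is the leading principal minor of $M$ of order $n$. Hence $H_0=1$, $H_1=x$ and $H_{n+1}=\kappa H_n-H_{n-1}$ for $n\ge1$. Consequently
\[
H_{n+2}H_n-H_{n+1}^2=\kappa H_{n+1}H_n-H_n^2-H_{n+1}^2=H_{n+1}H_{n-1}-H_n^2\qquad(n\ge1).
\]
The common value is $H_2H_0-H_1^2=\kappa x-1-x^2=\beta$. So $H_n$ satisfies \eqref{qs}, and $H_n=S_n$ by induction.
\end{proof}

\section{Conclusion and discussion}

We have reproved the three determinant formulae of \cite{CHX} under their original hypotheses. The proof for Somos-4 rests on one observation: $D$ lowers degrees by one, while its adjoint raises them by two. The coefficients $a$ and $b$ affect only the lower terms of the adjoint, so the complicated expressions \eqref{data} are not needed until the final check of initial values. The constants $\alpha$ and $\beta$ are read off from the product
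\[
(p_1t-p_2)\bigl(p_1t^{-1}+p_2t^{-2}+p_3t^{-3}+\cdots\bigr)=\alpha-\beta t^{-2}+\cdots,
\]
in which $n$ does not occur. This is why no conservation law has to be found or verified.

The five-parameter family of \cite{WZ,LWZ} follows by a translation. For that family, the series $F(\xi)=\sum_{m\ge0}L(t^m)\xi^{-m-1}$ satisfies
\[
(\xi^2+c_0\xi+d_0)F-(\xi-f_0)F^2=a_0\xi+b_0 .
\]
The series $F(\xi+f_0)$ has the moments $p_m=L((t-f_0)^m)$. These have the same Hankel determinants, because the change of basis from $t^i$ to $(t-f_0)^i$ is unitriangular. They satisfy \eqref{conv} with $a=-c_0-2f_0$ and $b=-f_0^2-c_0f_0-d_0$. By the remark in Section 3.1, identity \eqref{main} therefore gives the Somos-4 relation for the whole family over any commutative ring, as in \cite[Theorem 1.2]{LWZ}.

\end{document}
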